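\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Maj}{\mathfrak{M}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of quadratic uniformity]{A short proof of the quadratic uniformity of the M\"obius function}
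\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Tao proved that, for a Lipschitz function $F$ on a $2$-step nilmanifold $G/\Gamma$ and for every $A>0$,
\[ N^{-1}\sum_{n\leq N}\mu(n)F(g^nx)\ll_{A,G/\Gamma}\|F\|_{\Lip}\log^{-A}N \]
uniformly in $g\in G$ and $x\in G/\Gamma$. We give a short, elementary deduction of this theorem from Davenport's classical estimate for linear phases. It uses just one property of nilsequences: after a Fourier expansion along the commutator subgroup, many translates of the sequence are close to the sequence itself times a linear phase. No equidistribution theory, bracket polynomials or geometry of numbers are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be the \emph{M\"obius function}, equal to $(-1)^k$ on products of $k\geq0$ distinct primes and to zero on all other positive integers. It is expected that $\mu$ does not correlate with bounded sequences of simple algebraic or dynamical origin. This paper concerns the quadratic case of that expectation, and we begin by recalling the linear one.

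We write $[N]:=\{1,\dots,N\}$ and $e(x):=e^{2\pi ix}$. The symbol $\E$ denotes an average over a finite set, and $\|\theta\|$ is the distance from $\theta$ to the nearest integer. Subscripts on $\ll$ and $O(\cdot)$ show what the implied constant may depend on.

\begin{example}[Linear phases]
Davenport \cite{davenport} showed in 1937 that
\begin{equation}\label{dav}
\sup_{\theta\in\R/\Z}|\E_{n\in[N]}\mu(n)e(\theta n)|\ll_A\log^{-A}N
\end{equation}
for all $A>0$ and $N\geq2$. A textbook account is \cite[Theorem 13.10]{ik}.
\end{example}

For problems such as counting four-term progressions of primes \cite{gt-linear}, linear phases must be replaced by the following larger class.

\begin{definition}[$2$-step nilsequences]
Let $G$ be a connected, simply connected Lie group whose commutator subgroup $[G,G]$ is central, and let $\Gamma$ be a discrete cocompact subgroup. We call $G/\Gamma$ a \emph{$2$-step nilmanifold}, and regard a smooth Riemannian metric on it as part of the data. For $F:G/\Gamma\to\C$ put
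\[ \|F\|_{\Lip}:=\sup_y|F(y)|+\sup_{y\neq y'}\frac{|F(y)-F(y')|}{\dist(y,y')}. \]
If this is finite, $g\in G$ and $x\in G/\Gamma$, then $n\mapsto F(g^nx)$ is a Lipschitz \emph{$2$-step nilsequence}.
\end{definition}

Our purpose is to give a new proof of the main result of \cite{gt-quadratic}.

\begin{maintheorem}[Green--Tao]
Let $G/\Gamma$ be a $2$-step nilmanifold and let $F:G/\Gamma\to\C$ be Lipschitz. For all $A>0$, $N\geq2$, $g\in G$ and $x\in G/\Gamma$,
\[ \E_{n\in[N]}\mu(n)\overline{F(g^nx)}\ll_{A,G/\Gamma}\|F\|_{\Lip}\log^{-A}N. \]
\end{maintheorem}

There are two established routes to this theorem. The original one \cite{gt-quadratic} uses Mal'cev coordinates to pass to locally quadratic phases on Bohr sets. Repeated use of the Cauchy--Schwarz inequality extracts a quartic phase from the Type II sums. The resulting information is then strengthened in several stages, by means of divisor moments, Weyl's inequality, polarisation and the geometry of numbers. Leng \cite{leng-quadratic} refined this route to obtain much better dependence on the dimension.

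The second route, also due to Green and Tao \cite{gt-mobius}, works for nilmanifolds of any step. It rests on the quantitative equidistribution and factorisation theorems of \cite{gt-orbits}. Even in step $2$ these require a Diophantine lemma for bracket polynomials and an induction through rational subgroups. Leng \cite{leng-efficient} later avoided the induction on dimension by using a refined bracket polynomial lemma. We do not address higher step or dependence on the dimension here.

The present proof needs none of this structure theory. After a Fourier expansion, a $2$-step nilsequence $f$ satisfies
\[ f(n+h)\approx c\,e(\theta n)f(n) \]
for many shifts $h$, with $c$ and $\theta$ depending on $h$. We never need a formula for $\theta$. If a Type II sum is large and $h=st$, with $s$ and $t$ of suitable sizes, then comparing three dilates of $f$ shows that $t\theta$ is close to a rational with small denominator. By symmetry so is $s\theta$. Taking $s$ to be a prime larger than $t$, we find that the same holds for $\theta$. A large Type I sum gives this conclusion more directly. In either case many shifts have nearly the same $\theta$, so $f$ is essentially a convolution and \eqref{dav} applies.

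Several ingredients come from earlier work. Host and Kra \cite[Theorem 1 of the arXiv version]{hk} characterised the elementary $2$-step nilsequences as the bounded sequences whose translates are relatively compact modulo linear phases. Our Definition \ref{recurrent} is a quantitative relative of their condition, and Proposition \ref{nil} combines the easy direction of their theorem with the usual vertical Fourier expansion (see \cite{gt-orbits}). From \cite{gt-quadratic} we take the plan of deducing a major arc condition from a large Type I or II sum, the use of progressions with steps $s$ and $t$ for which $st$ is nearly a period, and the final appeal to Plancherel's identity and \eqref{dav}. Keeping the Type I range very short, and restricting one factor to primes in order to count products, are devices from \cite{leng-quadratic}. Lemma \ref{bias} is a form of van der Corput's inequality. What appears to be new is that the Host--Kra property alone suffices, through the three-point and coprimality arguments of \S\ref{bilinear-sec}.

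Apart from \eqref{dav}, we quote only the following standard facts. For $y\geq2$ there are $\gg y/\log y$ primes in $(y,2y]$, and the divisor function satisfies $\sum_{n\leq y}\tau(n)^2\ll y\log^3y$; see \cite{ik}. The group $G$ is diffeomorphic to a Euclidean space, and $[G,G]$ is a closed connected subgroup in which $[G,G]\cap\Gamma$ is cocompact; see \cite{malcev} or \cite[Chapters 1 and 5]{cg}.

\section{A reduction to recurrent sequences}\label{reduction-sec}

In this section we state a result which does not mention nilmanifolds, and deduce the Main Theorem from it. A function is \emph{$1$-bounded} if its modulus is everywhere at most $1$.

\begin{definition}[Twisted periods]\label{period}
Let $f:\Z\to\C$ and $\eta\geq0$. A pair $(h,\theta)\in\Z\times\R/\Z$ is an \emph{$\eta$-period} of $f$ if there is a constant $c$ with $|c|=1$ such that
\[ |f(n+h)-c\,e(\theta n)f(n)|\leq\eta\qquad\text{for all }n\in\Z. \]
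We call $h$ the \emph{shift} and $\theta$ the \emph{frequency} of the period.
\end{definition}

\begin{definition}[Recurrent sequences]\label{recurrent}
Let $r\geq1$ be an integer. A $1$-bounded function $f:\Z\to\C$ is \emph{$r$-recurrent} if the following holds for every $h_0\in\Z$, every $0<\eta\leq1/2$ and every real $T\geq\eta^{-r}$. There are at least $\eta^rT$ integers $t$ with $1\leq t\leq T$ such that $th_0$ is the shift of an $\eta$-period of $f$.
\end{definition}

\begin{example}[Quadratic phases]
For $f(n)=e(\alpha n^2+\beta n)$, every pair $(h,2\alpha h)$ is a $0$-period, so $f$ is $1$-recurrent.
\end{example}

\begin{theorem}[Recurrent correlation implies linear correlation]\label{transfer}
For each $r\geq1$ there is a constant $C=C(r)$ with the following property. Let $f$ be $r$-recurrent, and let $K,N$ be positive integers with $K\geq\max(C,\log N)$ and $N\geq K^C$. If
\begin{equation}\label{corr}
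|\E_{n\in[N]}\mu(n)f(n)|\geq1/K,
\end{equation}
then $|\E_{n\in[N]}\mu(n)e(\theta n)|\geq K^{-C}$ for some $\theta\in\R/\Z$.
\end{theorem}

This is proved in \S\S\ref{period-sec}--\ref{major-sec}. It applies to nilsequences through the next proposition, whose proof is in Appendix \ref{nil-app}.

\begin{proposition}[Nilsequences as sums of recurrent sequences]\label{nil}
For each $2$-step nilmanifold $G/\Gamma$ there are integers $r\geq1$ and $k\geq0$ with the following property. If $\|F\|_{\Lip}\leq1$, $g\in G$, $x\in G/\Gamma$ and $R$ is a positive integer, then
\[ F(g^nx)=\sum_jf_j(n)+O_{G/\Gamma}(R^{-1/2})\qquad\text{for all }n\in\Z, \]
where the sum has at most $(2R)^k$ terms and each $f_j$ is $r$-recurrent.
\end{proposition}

\begin{proof}[Deduction of the Main Theorem]
We may assume that $\|F\|_{\Lip}=1$ and that $N$ is large in terms of $A$ and $G/\Gamma$. Take $r,k$ from Proposition \ref{nil}, and put $B:=(2k+1)A+1$ and $K:=\lceil\log^BN\rceil$. The size conditions of Theorem \ref{transfer} hold. Its conclusion is false, by \eqref{dav} with exponent $BC+1$. Hence $|\E_{n\in[N]}\mu(n)f(n)|\leq\log^{-B}N$ for every $r$-recurrent $f$. Applying Proposition \ref{nil} to $\overline F$ with $R:=\lceil\log^{2A}N\rceil$, we get
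\[ \E_{n\in[N]}\mu(n)\overline{F(g^nx)}\ll_{G/\Gamma}R^k\log^{-B}N+R^{-1/2}\ll_{G/\Gamma}\log^{-A}N.\qedhere \]
\end{proof}

\section{Twisted periods and major arcs}\label{period-sec}

We need two facts about periods. The first says how they combine.

\begin{lemma}[Operations on periods]\label{algebra}
Let $f,f':\Z\to\C$ be $1$-bounded.
\begin{itemize}
\item[(i)] If $(h,\theta)$ is an $\eta$-period and $(h',\theta')$ is an $\eta'$-period of $f$, then $(h+mh',\theta+m\theta')$ is an $(\eta+|m|\eta')$-period of $f$ for every $m\in\Z$.
\item[(ii)] If $w\in\Z$ and $(wh,\theta)$ is an $\eta$-period of $f$, then $(h,w\theta)$ is an $\eta$-period of $n\mapsto f(wn)$.
\item[(iii)] If $(h,\theta)$ is an $\eta$-period of $f$ and $(h,\theta')$ is an $\eta'$-period of $f'$, then $(h,\theta-\theta')$ is an $(\eta+\eta')$-period of $f\overline{f'}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $c,c'$ be the constants attached to the two periods. Applying one period after the other gives
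\[ |f(n+h+h')-cc'e(\theta h')\,e((\theta+\theta')n)f(n)|\leq\eta+\eta', \]
which is the case $m=1$. Replacing $n$ by $n-h'$ in the definition shows that $(-h',-\theta')$ is also an $\eta'$-period, and the general case follows by induction. For (ii), replace $n$ by $wn$ in the definition. For (iii), multiply the approximation to $f(n+h)$ by the conjugate of the approximation to $f'(n+h)$.
\end{proof}

The second fact constrains the frequencies of a sequence with a large sum. For $Q,X\geq1$, define the \emph{major arcs}
\[ \Maj(Q,X):=\{\theta\in\R/\Z:\|q\theta\|\leq Q/X\text{ for some integer }1\leq q\leq Q\}. \]

\begin{lemma}[A large sum implies major arc]\label{bias}
Let $M\geq100$ be an integer, let $X\geq1$, and let $\phi:\Z\to\C$ be $1$-bounded. Suppose that $|\sum_{n\in I}\phi(n)|\geq X/M$ for some interval $I$ of at most $X$ integers. If $(h,\theta)$ is an $M^{-4}$-period of $\phi$ with $|h|\leq M^{-4}X$, then $\theta\in\Maj(M^3,X)$.
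\end{lemma}

\begin{proof}
Put $J:=8M^2$ and let $j\in[J]$. The pair $(jh,j\theta)$ is a $jM^{-4}$-period, and translating $I$ by $jh$ changes the sum by at most $2j|h|$. So there are $c_j$ of modulus $1$ with
\[ \Big|\sum_{n\in I}\phi(n)-\sum_{n\in I}\phi(n)c_je(j\theta n)\Big|\leq\frac{3JX}{M^4}\leq\frac X{2M}. \]
Average over $j$, apply the Cauchy--Schwarz inequality and expand the square. This gives
\[ \frac{X^2}{4M^2}\leq X\sum_{n\in I}\big|\E_{j\in[J]}c_je(j\theta n)\big|^2\leq\frac{X^2}J+X\max_{1\leq q<J}\Big|\sum_{n\in I}e(q\theta n)\Big|. \]
Thus, for some $q<J\leq M^3$, the last sum has modulus at least $X/(8M^2)$. As a geometric series it has modulus at most $1/(2\|q\theta\|)$, and so $\|q\theta\|\leq4M^2/X\leq M^3/X$.
\end{proof}

\section{Large bilinear sums}\label{bilinear-sec}

This section contains the main step. Throughout it, $f$ is $r$-recurrent, $M\geq100$ is an integer, and $L:=M^{5r+9}$. We are given positive integers $D,W,N$ and complex vectors $a=(a_d)_{D<d\leq2D}$ and $b=(b_w)_{W<w\leq2W}$, and we consider
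\begin{equation}\label{S-def}
S:=\sum_{\substack{D<d\leq2D,\ W<w\leq2W\\ dw\leq N}}a_db_wf(dw).
\end{equation}
The Cauchy--Schwarz inequality gives $|S|^2\leq DW\|a\|_2^2\|b\|_2^2$, where $\|\cdot\|_2$ is the Euclidean norm. We suppose that
\begin{equation}\label{S-large}
|S|^2>\frac6M\,DW\|a\|_2^2\|b\|_2^2.
\end{equation}

\begin{proposition}[Two multiples of the frequency are major arc]\label{two}
Assume \eqref{S-large}. Let $s\leq D/L$ and $t\leq W/L$ be positive integers, and let $(st,\theta)$ be an $L^{-1}$-period of $f$. Then $t\theta\in\Maj(L,D)$ and $s\theta\in\Maj(L,W)$.
\end{proposition}

\begin{proof}
The hypotheses are unchanged when $(D,a,s)$ and $(W,b,t)$ are exchanged, so it is enough to treat $t\theta$.

\emph{Finding three correlated dilates.} For $W<w\leq2W$, let $v_w$ be the vector $(f(dw)1_{dw\leq N})_{D<d\leq2D}$. Note that $|\langle v_w,v_{w'}\rangle|\leq D$ always. By cutting up each residue class modulo $t$, partition $(W,2W]$ into at most $W/M+t\leq2W/M$ progressions $P$, each with step $t$ and at most $M$ terms. Call distinct elements $w,w'$ of the same progression \emph{neighbours} if $|\langle v_w,v_{w'}\rangle|\geq D/M$.

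Suppose that no element has two neighbours. Then $\sum_{w'\in P}|\langle v_w,v_{w'}\rangle|\leq3D$ for all $w\in P$. Since $2|b_wb_{w'}|\leq|b_w|^2+|b_{w'}|^2$, it follows that
\[ \Big\|\sum_{w\in P}b_wv_w\Big\|_2^2\leq3D\sum_{w\in P}|b_w|^2. \]
By the Cauchy--Schwarz inequality, first in $d$ and then in $P$,
\[ |S|^2\leq\|a\|_2^2\Big(\sum_P\Big\|\sum_{w\in P}b_wv_w\Big\|_2\Big)^2\leq\|a\|_2^2\cdot\frac{2W}M\cdot3D\|b\|_2^2, \]
contrary to \eqref{S-large}. Hence some $w$ has two neighbours $w_i=w+m_it$, $i=1,2$, where
\[ 0<|m_1|,\ |m_2|,\ |m_1-m_2|<M. \]
In other words, each of the sequences
\[ \phi_i(d):=f(w_id)\overline{f(wd)} \]
has a sum of modulus at least $D/M$ over the interval $D<d\leq\min(2D,N/w,N/w_i)$.

\emph{Finding a common shift.} Apply Definition \ref{recurrent} with $h_0=sw$, $\eta=M^{-5}$ and $T=M^{5r}$. We obtain an $M^{-5}$-period $(\ell sw,\theta_0)$ of $f$ with $1\leq\ell\leq M^{5r}$. Add $\ell m_i$ times the period $(st,\theta)$ to it. Since $\ell|m_i|/L\leq M^{-5}$, Lemma \ref{algebra}(i) shows that $(\ell sw_i,\theta_0+\ell m_i\theta)$ is a $2M^{-5}$-period of $f$. By parts (ii) and (iii) of that lemma, $(\ell s,\beta_i)$ is a $3M^{-5}$-period of $\phi_i$, where
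\begin{equation}\label{beta}
\beta_i:=w_i(\theta_0+\ell m_i\theta)-w\theta_0=m_i(t\theta_0+\ell w\theta)+m_i^2\,\ell t\theta.
\end{equation}
We have $3M^{-5}\leq M^{-4}$ and $\ell s\leq M^{-4}D$. Lemma \ref{bias} therefore provides integers $1\leq q_i\leq M^3$ with $\|q_i\beta_i\|\leq M^3/D$.

\emph{Eliminating the linear term.} From \eqref{beta},
\[ m_2\beta_1-m_1\beta_2=m_1m_2(m_1-m_2)\,\ell t\theta. \]
Put $q:=q_1q_2\ell\,|m_1m_2(m_1-m_2)|$. Then $1\leq q\leq M^{5r+9}=L$, and
\[ \|qt\theta\|\leq q_2|m_2|\,\|q_1\beta_1\|+q_1|m_1|\,\|q_2\beta_2\|\leq2M^7/D\leq L/D.\qedhere \]
\end{proof}

Each of the two conclusions places $\theta$ near a fraction, but the denominators may be as large as $Lt$ and $Ls$. If $s$ and $t$ are a little smaller, the two fractions are forced to coincide, and coprimality then makes the denominator small.

\begin{corollary}[The frequency itself is major arc]\label{coprime}
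Assume \eqref{S-large}. Let $s,t$ be coprime positive integers with $D/L^3<s\leq2D/L^3$ and $t\leq W/L^3$. If $(st,\theta)$ is an $L^{-1}$-period of $f$, then $\theta\in\Maj(L^5,DW)$.
\end{corollary}

\begin{proof}
Lift $\theta$ to $\R$, and let $q\leq L^2$ be the product of the two denominators supplied by Proposition \ref{two}. There are integers $u,v$ with
\[ |qt\theta-u|\leq L^2/D,\qquad|qs\theta-v|\leq L^2/W. \]
Then $|su-tv|\leq sL^2/D+tL^2/W\leq3/L<1$. So $su=tv$, and hence $s$ divides $v$. Dividing the second inequality by $s$ gives $\|q\theta\|\leq L^2/(sW)\leq L^5/(DW)$.
\end{proof}

\section{Correlation with M\"obius implies major arc}\label{vaughan-sec}

We turn to Theorem \ref{transfer}. Let $f,K,N$ be as in that theorem, assume \eqref{corr}, and set
\[ M:=K^{13},\qquad L:=M^{5r+9},\qquad U:=L^{r+3},\qquad Q:=U^{12r+12}. \]
Each of these is a power of $K$ whose exponent depends only on $r$. Choose $C$ so large that $Q^3\leq K^C$; in particular $N\geq Q$. Since $K\geq C$, we may also assume that $K$ exceeds any given absolute constant.

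\begin{proposition}[Many periods are major arc]\label{many}
For at least $N/Q$ integers $h\in[N]$, there is an $L^{-1}$-period $(h,\theta_h)$ of $f$ with $\theta_h\in\Maj(Q,N)$.
\end{proposition}

\begin{proof}
Write $\mu=\mu_0+\mu_1$, where $\mu_0$ is the restriction of $\mu$ to $[U]$. The function $\mu*1$ is the identity for Dirichlet convolution, so expanding $(\mu-\mu_0)*(\mu-\mu_0)*1$ gives Vaughan's identity \cite{vaughan},
\[ \mu=2\mu_0-\mu_0*\mu_0*1+\mu_1*(\mu_1*1). \]
Multiply by $f$ and sum over $[N]$. The first term contributes at most $2U\leq N/(3K)$. By \eqref{corr}, one of
\begin{align*}
\Sigma_{\mathrm I}&:=\sum_{d_1,d_2\leq U}\mu(d_1)\mu(d_2)\sum_{w\leq N/(d_1d_2)}f(d_1d_2w),\\
\Sigma_{\mathrm{II}}&:=\sum_{\substack{d,w>U\\ dw\leq N}}\mu(d)\,(\mu_1*1)(w)\,f(dw)
\end{align*}
therefore has modulus at least $N/(3K)$.

\emph{The Type I case.} If $|\Sigma_{\mathrm I}|\geq N/(3K)$, then for some $d\leq U^2$ we have
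\[ \Big|\sum_{w\leq N/d}f(dw)\Big|\geq\frac N{3KU^2}\geq\frac N{U^3}. \]
Apply Definition \ref{recurrent} with $h_0=d$, $\eta=U^{-12}$ and $T=N/U^{12}\geq U^{12r}$. For at least $N/Q$ positive integers $t\leq N/U^{12}$ we obtain a $U^{-12}$-period $(dt,\theta)$ of $f$. By Lemma \ref{algebra}(ii), $(t,d\theta)$ is then a $U^{-12}$-period of $w\mapsto f(dw)$. Lemma \ref{bias}, with $X=N$ and with $U^3$ in place of $M$, gives $d\theta\in\Maj(U^9,N)$. Hence $\theta\in\Maj(U^{11},N)\subseteq\Maj(Q,N)$, and the integers $h=dt\leq N$ are as required.

\emph{The Type II case.} Suppose that $|\Sigma_{\mathrm{II}}|\geq N/(3K)$. Split $\Sigma_{\mathrm{II}}$ into $O(\log^2N)$ sums of the form \eqref{S-def}, with $D,W\in\{U,2U,4U,\dots\}$ and $DW\leq N$. In each of them $|a_d|\leq1$ and $|b_w|\leq\tau(w)$, so $\|a\|_2^2\|b\|_2^2\ll DW\log^3N$. As $K$ is large and at least $\log N$, one of these sums satisfies
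\[ |S|\geq N/K^4,\qquad\|a\|_2^2\|b\|_2^2\leq K^4DW. \]
Since $DW\leq N$, it follows that $|S|^2\geq K^{-12}DW\|a\|_2^2\|b\|_2^2$, which implies \eqref{S-large}. The Cauchy--Schwarz bound $|S|\leq K^2DW$ also shows that $DW\geq N/K^6$. We make no further use of the coefficients, so by symmetry we may assume that $W\leq D$.

Let $s$ be any prime in $(D/L^3,2D/L^3]$. Apply Definition \ref{recurrent} with $h_0=s$, $\eta=L^{-1}$ and $T=W/L^3\geq L^r$. For at least $W/U$ positive integers $t\leq W/L^3$ we obtain an $L^{-1}$-period $(st,\theta)$ of $f$. Each such $t$ is less than $s$, and so coprime to it. Corollary \ref{coprime} gives
\[ \theta\in\Maj(L^5,DW)\subseteq\Maj(K^6L^5,N)\subseteq\Maj(Q,N). \]
The products $h=st$ lie in $[N]$. They are all distinct, because $s$ is the largest prime factor of $h$. Their number is
\[ \gg\frac D{L^3\log N}\cdot\frac WU\geq\frac N{K^7L^3U}, \]
and so is at least $N/Q$.
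\end{proof}

\section{From major arcs to linear phases}\label{major-sec}

We can now finish the proof of Theorem \ref{transfer}. The set $\Maj(Q,N)$ is covered by at most $Q^2$ arcs of length $2Q/N$, and hence by at most $2Q^3L\leq Q^4$ arcs of length $1/(LN)$. By Proposition \ref{many} and the pigeonhole principle, there are a set $H\subseteq[N]$ with $|H|\geq N/Q^5$ and a frequency $\theta_*$ such that each $h\in H$ is the shift of an $L^{-1}$-period $(h,\theta_h)$ with $\|\theta_h-\theta_*\|\leq1/(LN)$. Thus there are $c_h$ of modulus $1$ with
\[ |f(n)-c_he(-\theta_*n)f(n+h)|\leq\frac{1+2\pi}L\leq\frac1{2K}\qquad(n\in[N],\ h\in H). \]
Substituting this into \eqref{corr} and summing over $h$, we obtain
\[ \Big|\sum_{n\in[N]}\sum_{h\in H}\mu(n)e(-\theta_*n)\,c_h\,f(n+h)\Big|\geq\frac{N|H|}{2K}. \]
The double sum equals
\[ \int_0^1\Big(\sum_{n\in[N]}\mu(n)e((\alpha-\theta_*)n)\Big)\Big(\sum_{h\in H}c_he(\alpha h)\Big)\Big(\sum_{m\in[2N]}f(m)e(-\alpha m)\Big)\,d\alpha. \]
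Let $\Delta:=\max_\theta|\E_{n\in[N]}\mu(n)e(\theta n)|$. Bound the first factor by $\Delta N$, and apply the Cauchy--Schwarz inequality and Plancherel's identity to the other two. The integral then has modulus at most $\Delta N(2N|H|)^{1/2}$. Therefore
\[ \Delta\geq\frac1{2K}\Big(\frac{|H|}{2N}\Big)^{1/2}\geq\frac1{3KQ^{5/2}}\geq Q^{-3}\geq K^{-C}, \]
and Theorem \ref{transfer} is proved.\qed

\begin{remark}
The constant in the Main Theorem is ineffective only because the one in \eqref{dav} is. All losses in the argument are polynomial. In particular, a power saving in \eqref{dav} yields a power saving in the Main Theorem, on taking $K$ and $R$ in \S\ref{reduction-sec} to be small powers of $N$. Such a saving under the generalised Riemann hypothesis was noted in \cite{gt-mobius}.
\end{remark}

\appendix

\section{Nilsequences and recurrence}\label{nil-app}

\begin{proof}[Proof of Proposition \ref{nil}]
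Implied constants in this proof may depend on $G/\Gamma$.

\emph{The decomposition.} The group $\T:=[G,G]/([G,G]\cap\Gamma)$ is a compact connected abelian Lie group, which we identify with $(\R/\Z)^k$. Because $[G,G]$ is central, $\T$ acts smoothly on $G/\Gamma$, and this action commutes with that of $G$. By compactness, $\dist(zy,y)\ll\sum_i\|z_i\|$ for all $z\in\T$ and $y\in G/\Gamma$.

For $j\in\Z^k$ with all $|j_i|<R$, define
\[ F_j(y):=\prod_{i=1}^k\Big(1-\frac{|j_i|}R\Big)\int_\T F(zy)e(-j\cdot z)\,dz,\qquad f_j(n):=F_j(g^nx). \]
Then $\sum_jF_j(y)=\int_\T F(zy)\prod_i\Phi(z_i)\,dz$, where $\Phi(\xi):=\sin^2(\pi R\xi)/(R\sin^2\pi\xi)$ is the Fej\'er kernel. This kernel has integral $1$ and satisfies $\|\xi\|^2\Phi(\xi)\leq1/R$. Hence $\int_0^1\|\xi\|\Phi(\xi)\,d\xi\leq R^{-1/2}$ by the Cauchy--Schwarz inequality, and it follows that $F=\sum_jF_j+O(R^{-1/2})$.

Each $F_j$ is $1$-bounded. For $z\in\T$, $u\in G$ and $y\in G/\Gamma$ we have
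\begin{equation}\label{vertical}
F_j(zy)=e(j\cdot z)F_j(y),\qquad|F_j(uy)-F_j(y)|\leq\sup_{y'\in G/\Gamma}\dist(uy',y'),
\end{equation}
the second of these because $u$ commutes with the action of $\T$.

\emph{The choice of $r$.} Identify $G$ smoothly with a Euclidean space, and fix a closed cube $\Omega$ with $\Omega\Gamma=G$. The map $(v,v',y)\mapsto v'v^{-1}y$ is smooth and equals $y$ when $v=v'$. By compactness, $\dist(v'v^{-1}y,y)\ll|v-v'|$ for $v,v'\in\Omega$ and $y\in G/\Gamma$. So for $0<\eta\leq1/2$ we can cut $\Omega$ into $O(\eta^{-\dim G})$ cells such that
\begin{equation}\label{cell}
\sup_{y\in G/\Gamma}\dist(v'v^{-1}y,y)\leq\eta\qquad\text{whenever $v,v'$ lie in the same cell.}
\end{equation}
Choose $r$, depending only on $G/\Gamma$, so that the number of cells is at most $\frac12\eta^{-r}$ for all such $\eta$.

\emph{Recurrence.} Let $h_0\in\Z$ and $T\geq\eta^{-r}$. For each integer $0\leq t\leq T$, write $g^{th_0}x=v_t\Gamma$ with $v_t\in\Omega$. Some cell contains $v_t$ for at least $2\eta^rT\geq\eta^rT+1$ values of $t$. Let $t_0$ be the least of these and let $t$ be any other. Put $u:=v_tv_{t_0}^{-1}$, so that $g^{th_0}x=ug^{t_0h_0}x$.

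The commutator $z:=gug^{-1}u^{-1}$ is central, and therefore $g^nu=z^nug^n$ for all $n\in\Z$. Let $\theta:=j\cdot z$, where $z$ is now viewed in $\T$. By the first part of \eqref{vertical},
\[ f_j(n+th_0)=F_j(g^nug^{t_0h_0}x)=e(\theta n)F_j(ug^{n+t_0h_0}x). \]
By the second part and \eqref{cell}, this is within $\eta$ of $e(\theta n)f_j(n+t_0h_0)$. Replacing $n$ by $n-t_0h_0$, we see that $((t-t_0)h_0,\theta)$ is an $\eta$-period of $f_j$. The differences $t-t_0$ are at least $\eta^rT$ distinct integers in $[1,T]$, so $f_j$ is $r$-recurrent.
\end{proof}

\end{document}
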